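\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{them}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\homc}{\mathit{Hom}}

\begin{document}

\title{All algebraic recollements come from cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie showed that three suitably related injective cotorsion pairs in an abelian category produce a recollement. We prove that a recollement arises in this way if and only if its middle term is an algebraic triangulated category. No ground field, generators or smallness hypothesis are needed. We also extend Gillespie's theorem and its converse to abelian model structures that are not hereditary. The recollements that come from bicomplete abelian model categories are exactly the algebraic ones with products and coproducts. Those that come from the Gorenstein injective modules over a ring are exactly the well generated algebraic ones.
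\end{abstract}

\maketitle

\section{introduction}

A useful way to find a recollement is to look first for cotorsion pairs. The basic result here is due to Gillespie \cite[Theorem~4.6]{G2}, building on work of Becker \cite{Bec}. Suppose that $\cl M_i=(\cl W_i,\cl F_i)$, for $i=1,2,3$, are injective cotorsion pairs in an abelian category with enough injectives, and that $\cl F_3\subseteq\cl F_1$ and $\cl W_3\cap\cl F_1=\cl F_2$. Then the stable categories fit into a recollement
\[
\cl F_2/{\sim}\ \longrightarrow\ \cl F_1/{\sim}\ \longrightarrow\ \cl F_3/{\sim}.
\]
There is also a converse \cite[Corollary~4.16]{G2}: once $\cl M_1$ is given, each recollement with middle term $\cl F_1/{\sim}$ has this form. On this evidence, Gillespie suggested in the introduction to \cite{G2} that cotorsion pairs might describe every recollement met in practice.

The theorem was later extended to exact categories \cite{G3} and to hereditary Hovey triples \cite[Theorem~3.4]{G4}. Two limitations remain. All these versions need the model structures to be hereditary. More seriously, the converse applies only when the middle term is already known to have an injective abelian model. We remove both limitations, and so determine exactly which recollements the method produces.

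\subsection{The recollement theorem for arbitrary abelian model structures}

We write an abelian model structure as a Hovey triple $(\cl Q,\cl W,\cl R)$ of cofibrant, trivial and fibrant objects. An injective cotorsion pair is a Hovey triple in which all objects are cofibrant.

\begin{them}\label{A}
Let $\cl M_i=(\cl Q,\cl W_i,\cl R_i)$, for $i=1,2,3$, be Hovey triples in an abelian category, not necessarily hereditary, with $\cl R_2,\cl R_3\subseteq\cl R_1$.
\begin{enumerate}
\item The derived functors
\[
\Ho(\cl M_2)\xrightarrow{\ \mathrm R\,\mathrm{id}\ }\Ho(\cl M_1)\xrightarrow{\ \mathrm L\,\mathrm{id}\ }\Ho(\cl M_3)
\]
form a recollement if and only if $\cl W_3\cap\cl R_1=\cl R_2$.
\item In that case the right localizations $\cl M_1/\cl M_2$ and $\cl M_1/\cl M_3$ exist and are Quillen equivalent to $\cl M_3$ and $\cl M_2$ respectively.
\item For any Hovey triple $\cl M_1$, each recollement with middle term $\Ho(\cl M_1)$ is obtained as in \textnormal{(1)} from unique $\cl M_2$ and $\cl M_3$.
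\end{enumerate}
\end{them}

We call three such Hovey triples \emph{linked} when $\cl W_3\cap\cl R_1=\cl R_2$. A recollement \emph{comes from} them if it is equivalent to the one in~(1). For injective cotorsion pairs these are precisely the hypothesis and conclusion of Gillespie's theorem.

\subsection{Which recollements occur}

Recall that a triangulated category is \emph{algebraic} if it is triangle equivalent to the stable category of a Frobenius category. Here is our main theorem.

\begin{them}\label{B}
The following are equivalent for a recollement $\cl T'\to\cl T\to\cl T''$.
\begin{enumerate}
\item $\cl T$ is algebraic.
\item The recollement comes from three linked injective cotorsion pairs in an abelian category $\cl A$ with enough injectives.
\item The recollement comes from three linked Hovey triples in an abelian category.
\end{enumerate}
In \textnormal{(2)} one can choose $\cl A$ and $\cl M_1$ depending only on $\cl T$, in such a way that $\cl F_1$ is the class of all Gorenstein injective objects and every object has Gorenstein injective dimension at most $2$. If $\cl T$ is essentially small, so is $\cl A$.
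\end{them}

We do not assume that $\cl T$ is small, idempotent complete or linear over a field. The category $\cl A$ has small Hom sets in all cases. However, it need not be bicomplete, as is usually required of a model \emph{category}. The next result says when this can be achieved.

\begin{them}\label{C}
A recollement $\cl T'\to\cl T\to\cl T''$ comes from three linked Hovey triples in a bicomplete abelian category if and only if $\cl T$ is algebraic and has small products and coproducts. The category can then be chosen to have enough injectives, and the triples to be hereditary and weak injective.
\end{them}

By \cite[Proposition~3.11]{G2}, each of these triples is a Becker localization of two injective cotorsion pairs. We do not know whether the triples in Theorem~\ref{C} can always be made injective. For well generated categories they can, and modules over a ring are enough.

\begin{them}\label{D}
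The following are equivalent for a recollement $\cl T'\to\cl T\to\cl T''$.
\begin{enumerate}
\item $\cl T$ is algebraic and well generated.
\item For some ring $R$, the recollement comes from three linked injective cotorsion pairs of $R$-modules, with $\cl F_1$ the class of Gorenstein injective modules.
\end{enumerate}
\end{them}

Taking $\cl T'=0$, these theorems characterize three classes of triangulated categories: the homotopy categories of abelian model structures, the homotopy categories of bicomplete abelian model categories, and the stable categories of Gorenstein injective modules.

Let us say how the proofs relate to earlier work. Theorem~\ref{A} is the easy part. It rests on the lifting of cotorsion pairs from the homotopy category, which is due to Nakaoka and Palu \cite[Section~7]{NP}; we include a proof of the case we need.

The closest result to Theorem~\ref{B} that we know of is Chen's embedding of a Frobenius category into a category of Gorenstein projective modules \cite{Che}. An embedding is not enough here, because the kernels and cokernels of an abelian category usually contribute new objects to the stable category. We prevent this by building a dg enhancement of $\cl T$ over which every finitely presented dg module is generated by the representables. For one object we adapt Waldhausen's Mayer--Vietoris presentations \cite{Wal}; compare also Positselski's treatment of cofibrant dg algebras \cite[Section~9.4]{Pos}. The main new step adds an object without changing the morphisms between the old ones, which keeps the Hom sets small. It uses relations like those of a Cohn path algebra.

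Theorem~\ref{C} also uses small functors, in the manner of Day and Lack \cite{DL} and Chorny and Dwyer \cite{CD}. In Theorem~\ref{D}, the necessity of (1) follows from \cite{SS} and \cite{Ros}, and Porta's theorem \cite{Por} supplies a model made of dg modules. The new point is the passage to the Gorenstein injective modules over a ring.

\vspace{.1in}

Section~\ref{sec-prelim} fixes notation. Theorem~\ref{A} is proved in Section~\ref{sec-hovey}. Section~\ref{sec-tidy} studies finitely presented dg modules, and Section~\ref{sec-main} uses them to prove Theorem~\ref{B}. Theorems~\ref{C} and~\ref{D} are proved in Sections~\ref{sec-bicomplete} and~\ref{sec-rings}.

\section{preliminaries}\label{sec-prelim}

We fix a Grothendieck universe and call its elements \emph{small}. Categories have small Hom sets and, up to equivalence, their objects form a subset of the universe. Only auxiliary categories, such as a given enhancement of a triangulated category, are allowed to be larger. Factorizations in a model category need not be functorial.

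\subsection{Hovey triples}

A \emph{Hovey triple} $\cl M=(\cl Q,\cl W,\cl R)$ in an abelian category $\cl A$ consists of three classes such that $\cl W$ is thick and both $(\cl Q,\cl W\cap\cl R)$ and $(\cl Q\cap\cl W,\cl R)$ are complete cotorsion pairs. These correspond to abelian model structures \cite{H2}. The \emph{core} of $\cl M$ is $\cl Q\cap\cl W\cap\cl R$. We call $\cl M$ \emph{hereditary} if both cotorsion pairs are hereditary, and \emph{weak injective} if its core is the class of injectives. We use the following facts; see \cite[Theorem~6.20]{NP} and \cite[Proposition~4.4]{G1}.
\begin{itemize}
\item[(H1)] $\Ho(\cl M)$ is triangulated. Its exact triangles are, up to isomorphism, those induced by short exact sequences. Its zero objects are the objects of $\cl W$.
\item[(H2)] For $X\in\cl Q$ and $Y\in\cl R$, the group $\Hom_{\Ho(\cl M)}(X,Y)$ is $\Hom_{\cl A}(X,Y)$ modulo the maps that factor through the core.
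\end{itemize}
Weak equivalences, suspension and connecting maps are all defined by short exact sequences and trivial objects. So an exact functor that preserves trivial objects induces an exact functor of homotopy categories.

If $\cl A$ has enough injectives, we also have the following results and their duals \cite[Proposition~3.6 and Theorem~5.2]{G2}.
\begin{itemize}
\item[(H3)] A complete cotorsion pair $(\cl W,\cl F)$ is injective if and only if $\cl W$ is thick and contains the injectives.
\item[(H4)] In that case every object of $\cl F$ is Gorenstein injective.
\end{itemize}

\subsection{Recollements}

By a \emph{torsion pair} in a triangulated category $\cl T$ we mean a pair $(\cl X,\cl Y)$ of strictly full triangulated subcategories such that $\Hom(\cl X,\cl Y)=0$ and each object $A$ lies in a triangle $X\to A\to Y\to\Sigma X$ with $X\in\cl X$ and $Y\in\cl Y$. The classes $\cl Y$ that occur are the reflective triangulated subcategories, and the classes $\cl X$ are the coreflective ones.

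Up to equivalence of the outer terms, the recollements with middle term $\cl T$ are the sequences $\cl Y\to\cl T\to\cl T/\cl Y$ for which there are torsion pairs $(\cl X,\cl Y)$ and $(\cl Y,\cl Z)$. See \cite{BBD} or \cite[Section~4.3]{G2}.

\subsection{DG categories and modules}

All dg categories are over $\Z$. Modules are right modules, that is, contravariant functors, and we write $h_X=\cl D(-,X)$. A \emph{graded module} is a module over the underlying graded category. It is \emph{free} if it is a direct sum of shifts of representables. A \emph{disk} is the cone of the identity of a shifted representable. Chain maps out of a disk correspond to homogeneous elements of the target, so disks are projective dg modules. We write $\homc(M,N)$ for the Hom complex.

A triangulated category $\cl T$ is algebraic if and only if $\cl T\simeq H^0\cl E$ for a pretriangulated dg category $\cl E$, called an \emph{enhancement} \cite{K2}. Opposites and Verdier quotients of algebraic categories are algebraic \cite{Dri,K2}.

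A \emph{semifree extension} of $\cl D$ is obtained by freely adjoining a well-ordered set $S$ of homogeneous arrows, where $ds$ involves only arrows of $S$ that precede $s$. The \emph{weight} of a word is the multiset of its letters from $S$. We compare two weights at the largest letter whose multiplicities differ. This is a well-ordering compatible with concatenation. Applying $d$ to a letter from $S$ lowers the weight.

\begin{lemma}\label{lem-proj}
Let $\cl A$ be a full exact abelian subcategory of the dg $\cl D$-modules, closed under shifts and cones. Assume each object is a quotient of a direct sum of disks lying in $\cl A$. Let $\cl C\subseteq\cl A$ be a class of graded projective modules closed under shifts and summands, and put
\[
\cl W=\{\,M\in\cl A\mid \homc(C,M)\text{ is acyclic for all }C\in\cl C\,\}.
\]
Suppose each $M\in\cl A$ admits a surjective chain map $q\colon C\to M$ with $C\in\cl C$ and $\cone(q)\in\cl W$. Then $(\cl C,\cl W)$ is a projective cotorsion pair, and its homotopy category is the chain homotopy category $H^0\cl C$.
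\end{lemma}

\begin{proof}
For $C\in\cl C$ the functor $\homc(C,-)$ is exact, and $\Ext^1(C,M)=H^1\homc(C,M)$. So $\cl W=\cl C^\perp$, this class is thick, and $\ker q\in\cl W$. The sequences
\[
0\to\ker q\to C\to M\to0,\qquad 0\to M\to\cone(q)\to\Sigma C\to0
\]
show that $(\cl C,\cl W)$ is a complete cotorsion pair. Projectives are contractible and so lie in $\cl W$. Hence the dual of (H3) applies. The core consists of the contractible modules in $\cl C$, and (H2) gives the last claim.
\end{proof}

\section{Recollements from arbitrary Hovey triples}\label{sec-hovey}

Throughout this section $\cl M=(\cl Q,\cl W,\cl R)$ is any Hovey triple in an abelian category $\cl A$. We regard a strictly full subcategory of $\Ho(\cl M)$ as a class of objects of $\cl A$. By (H1), both halves of a torsion pair then become thick classes containing~$\cl W$.

\subsection{Lifting torsion pairs}

\begin{lemma}\label{lem-ext}
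If $X\in\cl Q$, $Y\in\cl R$ and $\Hom_{\Ho(\cl M)}(X,\Sigma Y)=0$, then $\Ext^1(X,Y)=0$.
\end{lemma}

\begin{proof}
Choose $0\to K\to C\to X\to0$ with $C\in\cl Q\cap\cl W$. Since $\Ext^1(C,Y)=0$, a given extension of $X$ by $Y$ is the pushout of this one along some $f\colon K\to Y$. In $\Ho(\cl M)$ we have $K\cong\Sigma^{-1}X$, so $f$ vanishes there.

Let $p\colon K'\to K$ be a trivial fibration with $K'$ cofibrant. By (H2), $fp$ factors through a map $K'\to V$ with $V$ trivial. Adding a summand to $V$, we may assume this map is a monomorphism. Then $f$ factors through the trivial object $V/\ker p$. As $Y$ is fibrant, $f$ also factors through a fibrant replacement $V'$ of that object. So our extension comes from $\Ext^1(X,V')$, which is zero because $V'\in\cl W\cap\cl R$.
\end{proof}

\begin{proposition}\label{prop-lift}
Let $(\cl X,\cl Y)$ be a torsion pair in $\Ho(\cl M)$.
\begin{enumerate}
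\item $\cl M^{\cl Y}=(\cl Q,\cl X,\cl R\cap\cl Y)$ and $\cl M_{\cl X}=(\cl Q\cap\cl X,\cl Y,\cl R)$ are Hovey triples with the same core as $\cl M$. They are hereditary if $\cl M$ is.
\item The identity induces triangle equivalences $\cl Y\simeq\Ho(\cl M^{\cl Y})$ and $\cl X\simeq\Ho(\cl M_{\cl X})$.
\item Every Hovey triple $\cl M'=(\cl Q,\cl W',\cl R')$ with $\cl R'\subseteq\cl R$ equals $\cl M^{\cl Y}$ for a unique torsion pair. Here $\cl X$ is the kernel of $\mathrm L\,\mathrm{id}\colon\Ho(\cl M)\to\Ho(\cl M')$, and $\cl Y$ is the essential image of its fully faithful right adjoint $\mathrm R\,\mathrm{id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\cl X\cap\cl Y=\cl W$, we only need to show that $(\cl Q\cap\cl X,\cl R\cap\cl Y)$ is a complete cotorsion pair. The two classes are closed under summands and are Ext-orthogonal by Lemma~\ref{lem-ext}. So it suffices to construct the two approximation sequences.

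Given $A$, take a trivial fibration $p\colon A'\to A$ with $A'$ cofibrant, and a torsion triangle $X\to A'\to Y\to\Sigma X$. Replacing $Y$ by an isomorphic object of $\Ho(\cl M)$, we may represent $A'\to Y$ by a cofibration. Its cokernel $C$ lies in $\cl Q\cap\cl X$. Pushing out along $p$ gives
\[
0\to A\to Y/\ker p\to C\to0.
\]
Compose with a trivial cofibration $Y/\ker p\to Y'$, where $Y'$ is fibrant. Then $Y'\in\cl R\cap\cl Y$, and the cokernel of $A\to Y'$ is an extension of an object of $\cl Q\cap\cl W$ by $C$. So this cokernel lies in $\cl Q\cap\cl X$. The other sequence is dual. The statement on cores is clear, and heredity is inherited because $\cl X$ and $\cl Y$ are thick.

(2) By (H2), both $\cl Y$ and $\Ho(\cl M^{\cl Y})$ are equivalent to $\cl Q\cap\cl R\cap\cl Y$ modulo the core. The same argument applies to $\cl X$.

(3) We have $\cl W\cap\cl R=\cl Q^\perp=\cl W'\cap\cl R'$ and $\cl Q\cap\cl W\subseteq\cl Q\cap\cl W'$. Each object of $\cl W$ is the cokernel of a monomorphism from an object of $\cl W\cap\cl R$ to one of $\cl Q\cap\cl W$, so $\cl W\subseteq\cl W'$. Thus the identity $\cl M\to\cl M'$ is left Quillen and preserves weak equivalences. The derived right adjoint is fibrant replacement in $\cl M'$, so the derived counit is invertible. Hence $\mathrm R\,\mathrm{id}$ is fully faithful, and its essential image $\cl Y$ forms a torsion pair with $\cl X=\ker(\mathrm L\,\mathrm{id})=\cl W'$. Finally $\cl R'=(\cl Q\cap\cl X)^\perp=\cl R\cap\cl Y$ by~(1). Uniqueness holds because $\cl X$ must be $\cl W'$.
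\end{proof}

In the situation of (3) we define the \emph{right localization} by
\[
\cl M/\cl M'=\cl M_{\cl X}=(\cl Q\cap\cl W',\cl Y,\cl R).
\]
A Hovey triple is determined by its outer classes \cite[Proposition~3.2]{G2}, so this extends the constructions in \cite{Bec} and \cite{G4}.

\begin{proof}[Proof of Theorem~\ref{A}]
For $i=2,3$, let $(\cl X_i,\cl Y_i)$ be the torsion pair in $\Ho(\cl M_1)$ corresponding to $\cl M_i$. The sequence in (1) is then equivalent to
\[
\cl Y_2\to\Ho(\cl M_1)\to\Ho(\cl M_1)/\cl X_3.
\]
It is a recollement if and only if $\cl Y_2=\cl X_3$. Every object of $\Ho(\cl M_1)$ is isomorphic to a fibrant one, so this is equivalent to $\cl Y_2\cap\cl R_1=\cl X_3\cap\cl R_1$. That is the condition $\cl R_2=\cl W_3\cap\cl R_1$. This proves (1), and (3) now follows from Proposition~\ref{prop-lift}.

For (2), the identities $\cl M_1/\cl M_i\to\cl M_1\to\cl M_j$ are left Quillen. The triples $\cl M_1/\cl M_2$ and $\cl M_3$ have the same trivial objects, so they are Quillen equivalent. The left derived functor of $\cl M_1/\cl M_3\to\cl M_2$ identifies with $\cl X_3=\cl Y_2\to\Ho(\cl M_2)$, which is an equivalence by Proposition~\ref{prop-lift}(2).
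\end{proof}

\subsection{The homotopy category is algebraic}

When $\cl M$ is hereditary, $\cl Q\cap\cl R$ is a Frobenius category and the algebraicity of $\Ho(\cl M)$ is immediate. In general we compare universal properties.

\begin{proposition}\label{prop-alg}
$\Ho(\cl M)$ is triangle equivalent to the Verdier quotient of $D^b(\cl A)$ by the triangulated subcategory generated by $\cl W$. In particular it is algebraic.
\end{proposition}

\begin{proof}
Work in a larger universe, and let $\cl L$ be the $\infty$-categorical localization of $\cl A$ at the weak equivalences. Call a functor on $\cl A$ \emph{exact} if it preserves the initial object and pushouts along monomorphisms.

A monomorphism is a weak equivalence if and only if its cokernel is trivial \cite[Lemma~5.8]{H2}. So $\cl A$, with all monomorphisms as cofibrations, is a category of cofibrant objects. By \cite[Section~7.5]{Cis}, $\cl L$ has finite colimits, $\cl A\to\cl L$ is exact, and a functor on $\cl L$ preserves finite colimits if and only if its restriction to $\cl A$ is exact. By the dual argument $0$ is also terminal in $\cl L$. Suspension is invertible by (H1), so $\cl L$ is stable \cite[Corollary~1.4.2.27]{Lur}. Therefore $\cl A\to\cl L$ is the universal exact functor to a stable $\infty$-category that annihilates $\cl W$.

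On the other hand, $\cl A\to D^b(\cl A)$ is the universal exact functor to a stable $\infty$-category \cite{BCKW,Kle}. So the quotient of $D^b(\cl A)$ by $\cl W$ has the same universal property as $\cl L$. Now pass to homotopy categories.
\end{proof}

\section{Finitely presented dg modules}\label{sec-tidy}

Let $\fp(\cl D)$ be the category of dg $\cl D$-modules whose underlying graded module is finitely presented. A \emph{two out of three class} is a class of objects, containing $0$, that contains the third term of a short exact sequence whenever it contains the other two.

\begin{definition}
A dg category $\cl D$ is \emph{tidy} if the following hold.
\begin{itemize}
\item[(T1)] The groups $\cl D(X,X')$ are torsion free.
\item[(T2)] The kernel of any map between finitely generated free graded modules is finitely generated projective.
\item[(T3)] The only two out of three class in $\fp(\cl D)$ containing all shifts of representables is $\fp(\cl D)$ itself.
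\end{itemize}
\end{definition}

Condition (T2) implies coherence: finitely generated submodules of finitely presented graded modules are finitely presented. So $\fp(\cl D)$ is an exact abelian subcategory of the dg modules. It also implies that finitely presented graded modules have projective dimension at most $2$.

We give three ways of producing tidy categories.

\begin{lemma}\label{lem-union}
Suppose $\cl D$ is a directed union of tidy dg subcategories $\cl D_j$, not necessarily full, and induction from each $\cl D_j$ to $\cl D$ is exact on graded modules. Then $\cl D$ is tidy.
\end{lemma}

\begin{proof}
A map between finitely generated free graded modules is induced from some $\cl D_j$. So is an object of $\fp(\cl D)$, since it is the cokernel of a chain map between finite sums of disks. Induction preserves representables, finitely generated projectives and exact sequences. This gives (T2) and (T3), and (T1) is clear.
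\end{proof}

\subsection{Semifree dg rings}

For free rings (T2) is classical \cite{Wal}. We recover it while proving (T3).

\begin{proposition}\label{prop-free}
Every semifree dg ring $\Gamma=\Z\langle V\rangle$ is tidy.
\end{proposition}

\begin{proof}
Each finite subset of $V$ lies in a finite subset generating a dg subring, and $\Gamma$ is graded free over that subring. By Lemma~\ref{lem-union} we may assume $V$ is finite. Proceeding in order, give each $v\in V$ a positive integer \emph{length}, extended additively to words, so that no word in $dv$ is longer than $v$.

Let $M\in\fp(\Gamma)$. Choose a surjection $\pi\colon F\to M$ from a free graded module on $e_1,\dots,e_k$. Let $F_n$ be the subgroup spanned by the monomials $e_iw$ with $w$ of length at most $n$. Take $n$ so large that $F_n$ contains generators of $\ker\pi$ and a preimage of each $d\pi(e_i)$. Put
\[
G=\pi F_n+d\pi F_n,\qquad G_v=\{\,m\in G\mid mv\in G\,\}.
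\]
Then $G$ is a subcomplex of $M$ and a finitely generated abelian group.

Write $[m,v]=mv\otimes1-m\otimes v\in M\otimes_\Z\Gamma$. The standard resolution over a tensor algebra says that the kernel of $M\otimes\Gamma\to M$ is $\bigoplus_v[M,v]\Gamma$, and that $m\otimes g\mapsto[m,v]g$ is injective for each $v$. Since $\Gamma$ is $\Z$-free, we obtain a graded submodule
\[
K=\bigoplus_v\,[G_v,v]\Gamma\ \subseteq\ G\otimes\Gamma,
\]
whose summands are shifts of the $G_v\otimes\Gamma$.

We claim that $M'=(G\otimes\Gamma)/K\to M$ is bijective. Define $\sigma\colon F\to M'$ by $e_i\mapsto\pi(e_i)\otimes1$. Induction on the number of letters gives $\sigma(p)=\pi(p)\otimes1$ for all $p\in F_n$. So $\sigma$ kills $\ker\pi$ and induces a section of $M'\to M$.

To see that $\sigma$ is onto, we show that $d\pi(p)\otimes1$ is in its image for each monomial $p\in F_n$. For $p=e_i$ this holds by the choice of $n$. Suppose $pv\in F_n$ and put $m=\pi(p)$. Then
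\[
d(mv)=(dm)v\pm m\,dv,\qquad m\,dv\in\pi F_n.
\]
Hence $dm\in G_v$, and in $M'$ we have $d(mv)\otimes1=(dm\otimes1)v\pm m\,dv\otimes1$. The claim follows by induction.

So we have an exact sequence of dg modules
\[
0\to K\to G\otimes\Gamma\to M\to0.
\]
Moreover $d[m,v]=[dm,v]\pm(m\,dv\otimes1-m\otimes dv)$, and the term in parentheses telescopes into $\bigoplus_{v'<v}[M,v']\Gamma$. As $K$ is closed under $d$, comparing components shows that the partial sums $\bigoplus_{v'\le v}[G_{v'},v']\Gamma$ are dg submodules. The successive quotients have the form $H\otimes\Gamma$, where $H$ is a complex that is finitely generated as a group.

Filter such an $H$ by degree, and resolve each component by two finitely generated free groups. This shows that $H\otimes\Gamma$ lies in every two out of three class containing the shifts of $\Gamma$. Hence so does $M$, proving (T3). It also shows that $K$ and $G\otimes\Gamma$ have finitely generated graded free resolutions of length at most $1$. So $M$ has one of length at most $2$. Taking all differentials to be zero, this applies to any finitely presented graded module. Now (T2) follows from Schanuel's lemma, and (T1) is clear.
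\end{proof}

\subsection{Adding one object}

\begin{definition}\label{def-standard}
Let $\cl D$ be a full dg subcategory of a small dg category $\cl D'$ with exactly one further object $Y$. We call $\cl D'$ a \emph{standard extension} of $\cl D$ if there are families of homogeneous morphisms
\[
v\colon Y\to Y\ \ (v\in V),\qquad r\colon X_r\to Y,\qquad u\colon Y\to X_u,
\]
with $X_r,X_u\in\cl D$, that have the following properties. Put $\Gamma=\Z\langle V\rangle$.
\begin{enumerate}
\item For $X\in\cl D$, composition gives isomorphisms of graded groups
\begin{gather*}
\cl D'(Y,X)\cong\bigoplus_u\cl D(X_u,X)\,u,\qquad
\cl D'(X,Y)\cong\bigoplus_r\Gamma\otimes r\,\cl D(X,X_r),\\
\cl D'(Y,Y)\cong\Gamma\oplus J,\quad\text{where }J=\bigoplus_u\cl D'(X_u,Y)\,u.
\end{gather*}
On the right, $u$ and $r$ are treated as free symbols.
\item For each $u$ there is a homogeneous $r_u\colon X_u\to Y$ with $ur_u=1$ and $u'r_u=0$ for $u'\ne u$.
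\item The dg ring $\overline\Gamma=\cl D'(Y,Y)/J$ is semifree on $V$.
\end{enumerate}
\end{definition}

Note that $J$ is spanned by the maps that factor through $\cl D$, so it is a dg ideal. We do not require the $r_u$ to be cycles.

\begin{proposition}\label{prop-standard}
If $\cl D$ is tidy and $\cl D'$ is a standard extension, then induction $i_!$ from $\cl D$ to $\cl D'$ is exact and $\cl D'$ is tidy.
\end{proposition}

\begin{proof}
Condition (T1) follows from (1). Write $M|$ for the restriction of $M$ to $\cl D$. We have
\[
(i_!N)|=N,\qquad (i_!N)(Y)=\bigoplus_uN(X_u)\,u,
\]
so $i_!$ is exact. If $s=\sum n_uu$, then $sr_u=n_u$. It follows that
\begin{equation}\label{eq-sub}
\text{every submodule $L\subseteq i_!N$ equals $i_!(L|)$.}
\end{equation}
In particular $N$ is finitely generated, or finitely presented, exactly when $i_!N$ is.

\emph{Proof of \textnormal{(T2)}.} All modules in this part are graded. Let $f\colon F\to F'$ be a map of finitely generated free modules. By (1) we can write $f=a+\beta\alpha$. Here $a$ is a matrix $a_0$ over $\Gamma$ between the summands that are shifts of $h_Y$, extended by zero. The maps $\alpha\colon F\to P$ and $\beta\colon P\to F'$ pass through a finitely generated free module $P$ on objects of $\cl D$.

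By (1) and (T1), the values of $h_Y$ are flat left $\Gamma$-modules. So $\ker a$ is the direct sum of $\ker a_0\otimes_\Gamma h_Y$ and a finitely generated free module. It is finitely generated projective by Proposition~\ref{prop-free}.

Next, $(\cok a)|$ is the direct sum of a finitely generated free module and shifts of the modules $\cok a_0\otimes_\Z h_{X_r}$. Write $\cok a_0$ as the union of its finitely generated graded subgroups. By (T1), this exhibits $(\cok a)|$ as a directed union of finitely presented submodules of projective dimension at most $1$.

Let $K_2$ be the kernel of the map $P\to\cok a$ induced by $\beta$. The image $I$ of $P|$ lies in one of these submodules, say $H$. Then $I$ is finitely presented. It has projective dimension at most $1$, since $H/I$ has projective dimension at most $2$. So $K_2|$ is finitely generated projective, and by \eqref{eq-sub} so is $K_2$.

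Let $K_1$ be the kernel of $(a,\beta)\colon F\oplus P\to F'$. The exact sequence
\[
0\to\ker a\to K_1\to K_2\to0
\]
shows that $K_1$ is finitely generated projective. Finally, $\ker f$ is isomorphic to the kernel of
\[
K_1\to P,\qquad (y,x)\mapsto\alpha y-x.
\]
By \eqref{eq-sub}, the image of this map is induced from a finitely generated submodule of $P|$. So the image is finitely presented of projective dimension at most $1$. Hence $\ker f$ is finitely generated projective.

\emph{Proof of \textnormal{(T3)}.} For any dg module $M$, the kernel of $i_!(M|)\to M$ restricts to zero, so it vanishes by \eqref{eq-sub}. The cokernel $\overline M$ is a dg $\overline\Gamma$-module. We obtain an exact functor
\[
\fp(\cl D')\to\fp(\overline\Gamma),\qquad M\mapsto\overline M.
\]
It sends $h_Y$ to $\overline\Gamma$, and its kernel is $i_!\fp(\cl D)$.

By lifting generators, every subobject of $\overline M$ in $\fp(\overline\Gamma)$ is $\overline L$ for a finitely generated dg submodule $L\subseteq M$. Applying this to finite sums of disks, we see that every object of $\fp(\overline\Gamma)$ lifts to $\fp(\cl D')$. Applying it again, every short exact sequence lifts.

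Let $\cl K$ be a two out of three class in $\fp(\cl D')$ containing the shifted representables. It contains $i_!\fp(\cl D)$, because $\cl D$ is tidy. So if $g\colon M\to N$ has $\overline g$ invertible, then $M\in\cl K$ if and only if $N\in\cl K$. The same holds whenever $\overline M\cong\overline N$: lift the graph of an isomorphism to a subobject of $M\oplus N$, and use the two projections.

It follows that the objects isomorphic to some $\overline M$ with $M\in\cl K$ form a two out of three class. By Proposition~\ref{prop-free}, this class is all of $\fp(\overline\Gamma)$. Therefore $\cl K=\fp(\cl D')$.
\end{proof}

\section{Realizing recollements by injective cotorsion pairs}\label{sec-main}

\begin{theorem}\label{thm-tidy}
Every algebraic triangulated category $\cl T$ has a tidy enhancement $\cl D$ with small Hom complexes. It is the union of a chain of small full subcategories $\cl D_\alpha$, such that induction from $\cl D_\alpha$ to $\cl D$ is exact and preserves acyclic modules. If $\cl T$ is essentially small, then $\cl D$ is small.
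\end{theorem}

\begin{proof}
Let $\cl E$ be an enhancement with one object $Y_\alpha$ in each isomorphism class of $\cl T$. Here $\alpha$ ranges over a small ordinal or over all small ordinals.

We first choose an increasing chain of small semifree dg categories $\cl P_\alpha$, with objects $Y_\beta$ for $\beta<\alpha$. They come with compatible functors to $\cl E$ that are quasi-isomorphisms on Hom complexes. At limits we take unions. To form $\cl P_{\alpha+1}$, adjoin $Y_\alpha$ with endomorphism ring $\Z$, and then adjoin cycles to make the functor surjective on cohomology. In countably many further rounds, adjoin arrows that kill the kernel on cohomology. Only a small set $S$ of arrows is added, because the Hom sets of $\cl T$ are small.

These inclusions are not full. We will construct a chain of \emph{full} inclusions $\cl D_\alpha$, with compatible quasi-isomorphisms $\cl P_\alpha\to\cl D_\alpha$ that are the identity on objects. We begin with the empty category and take unions at limits. Each $\cl D_{\alpha+1}$ will be a standard extension of $\cl D_\alpha$ for which induction preserves acyclic modules.

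Granting this, induction from $\cl D_\alpha$ to any later stage is exact and preserves acyclic modules. Indeed, the value of an induced module at $Y_\beta$ does not change after stage $\beta+1$. So all $\cl D_\alpha$ and their union $\cl D$ are tidy, by Lemma~\ref{lem-union} and Proposition~\ref{prop-standard}. The quasi-equivalences $\cl D\leftarrow\bigcup\cl P_\alpha\to\cl E$ then finish the proof. It remains to carry out the successor step. Put $Y=Y_\alpha$, and call the objects of $\cl D_\alpha$ \emph{old}.

\emph{Step 1: a free extension.} Let $\cl G$ be the pushout of $\cl D_\alpha\leftarrow\cl P_\alpha\to\cl P_{\alpha+1}$. It is obtained from $\cl D_\alpha$ by adjoining $Y$ and the arrows of $S$. Filter $\cl P_{\alpha+1}$ and $\cl G$ by weight. The subquotients are sums of shifted tensor products of Hom complexes of $\cl P_\alpha$ and of $\cl D_\alpha$ respectively. These complexes are torsion free, so $\cl P_{\alpha+1}\to\cl G$ is a quasi-isomorphism.

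Let $\cl H$ be the full subcategory of $\cl G$ on the old objects. It follows that $\cl D_\alpha\to\cl H$ is a quasi-isomorphism.

Let $V$ be the set of arrows $Y\to Y$ in $S$. Let $U$ be the set of words $u=lw\colon Y\to X_u$, where $w$ is a possibly empty word in $V$, and $l\in S$ goes from $Y$ to an old object. Cut each path at its visits to old objects. This shows that $\cl H$ is freely generated over $\cl D_\alpha$ by the arrows of $S$ between old objects, together with the composable words $ur$, where $u\in U$ and $r\in S$ goes from an old object to $Y$.

The differential of each of these generators involves only generators of smaller weight. So $\cl D_\alpha\to\cl H$ is a semifree extension. It is therefore a trivial cofibration in Tabuada's model structure, in which all dg categories are fibrant \cite{Tab}. Hence there is a dg retraction $\rho\colon\cl H\to\cl D_\alpha$.

\emph{Step 2: the arrows $r_u$.} For each $u\in U$, freely adjoin to $\cl G$ an arrow $r_u\colon X_u\to Y$ of degree $-|u|$ and an arrow $r'_u=dr_u$. Order all the $r'_u$ after $S$, and all the $r_u$ after these. Call the result $\cl G^+$, and let $\cl H^+$ be its full subcategory on the old objects. The new arrows span contractible complexes, so $\cl G\to\cl G^+$ is a quasi-isomorphism.

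The category $\cl H^+$ is freely generated over $\cl H$ by the words $u'r_u$ and $u'r'_u$, for $u,u'\in U$. We have
\[
d(u'r_u)=(du')r_u\pm u'r'_u,
\]
and $(du')r_u$ is an $\cl H$-linear combination of words $u''r_u$. So the elements $u'r_u$ and $d(u'r_u)$ are also free generators. We may therefore extend $\rho$ to a dg functor $\cl H^+\to\cl D_\alpha$ by setting
\[
\rho(ur_u)=1_{X_u},\qquad\rho(u'r_u)=0\quad\text{for }u'\ne u.
\]
Its kernel $\mathfrak n$ is acyclic, because $\cl D_\alpha\to\cl H^+$ is a quasi-isomorphism.

\emph{Step 3: the quotient.} From now on $r$ ranges over all generating arrows from an old object to $Y$, including the $r_u$ and $r'_u$. The decompositions in Definition~\ref{def-standard}(1) hold for $\cl H^+\subseteq\cl G^+$, by cutting paths at their first and last visits to old objects. So the dg ideal $\cl N$ of $\cl G^+$ generated by $\mathfrak n$ has components
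\[
\mathfrak n,\qquad\bigoplus_u\mathfrak n\,u,\qquad\bigoplus_{w,r}wr\,\mathfrak n,\qquad\bigoplus_{w,r,u}wr\,\mathfrak n\,u,
\]
where $w$ ranges over words in $V$.

Filter each sum by the total weight of the displayed symbols $w,r,u$. Differentiating one of these symbols and decomposing again lowers this weight. So the subquotients are sums of shifts of components of $\mathfrak n$, and $\cl N$ is acyclic.

Put $\cl D_{\alpha+1}=\cl G^+/\cl N$. Its full subcategory on the old objects is $\cl D_\alpha$. The functor $\cl P_{\alpha+1}\to\cl D_{\alpha+1}$ is a quasi-isomorphism extending the previous one. Condition (1) of Definition~\ref{def-standard} follows from the description of $\cl N$, and condition (2) from the choice of $\rho$. Condition (3) holds because, modulo $J$, each $dv$ involves only earlier elements of $V$.

Finally, for a dg $\cl D_\alpha$-module $N$, filter $(i_!N)(Y)=\bigoplus_uN(X_u)u$ by the weight of $u$. The subquotients are sums of shifts of values of $N$. So $i_!$ preserves acyclic modules.
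\end{proof}

\begin{theorem}\label{thm-proj}
Let $\cl D$ be a tidy enhancement of $\cl T$. Then the abelian category $\fp(\cl D)$ has enough projectives, and its Gorenstein projective objects are the left half of a projective cotorsion pair with homotopy category $\cl T$. Every object has Gorenstein projective dimension at most $2$.
\end{theorem}

\begin{proof}
Let $\cl C$ be the class of graded projective modules in $\fp(\cl D)$. By (T2), each $M$ has a resolution
\[
0\to C_2\to C_1\to C_0\to M\to0
\]
in which $C_0$ and $C_1$ are finite sums of disks and $C_2\in\cl C$. Let $C\in\cl C$ be the totalization of $C_2\to C_1\to C_0$, and let $q\colon C\to M$ be the augmentation. For $C'\in\cl C$ the functor $\homc(C',-)$ is exact, so $\homc(C',\cone q)$ is acyclic. Lemma~\ref{lem-proj} now gives a projective cotorsion pair $(\cl C,\cl W)$ with homotopy category $H^0\cl C$.

Objects of $\cl C$ are Gorenstein projective by the dual of (H4). Conversely, a Gorenstein projective object is a second syzygy, so it lies in $\cl C$ by (T2). The resolution above gives the bound on the dimension.

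The Yoneda functor embeds $\cl T\simeq H^0\cl D$ as a triangulated subcategory of $H^0\cl C$. By (H1), the modules that become isomorphic to a representable in the homotopy category form a two out of three class. This class contains the shifted representables, so it is all of $\fp(\cl D)$ by (T3). Hence the embedding is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop-alg}.

Assume (1). Apply Theorems~\ref{thm-tidy} and~\ref{thm-proj} to $\cl T^\op$, and put $\cl A=\fp(\cl D)^\op$. We obtain an injective cotorsion pair $\cl M_1$ with $\Ho(\cl M_1)\simeq\cl T$ and with the additional properties listed. Theorem~\ref{A}(3) supplies $\cl M_2$ and $\cl M_3$. They have the same cofibrant objects as $\cl M_1$, so they are injective.
\end{proof}

By duality, Theorem~\ref{B} also holds for projective cotorsion pairs.

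\begin{example}
Let $X$ be a complex variety with a closed subvariety $Z$. The recollement of constructible derived categories
\[
D^b_c(Z,\Z)\to D^b_c(X,\Z)\to D^b_c(X\setminus Z,\Z)
\]
from \cite{BBD} comes from three injective cotorsion pairs in a small abelian category. On the other hand, the stable homotopy category is not algebraic \cite{Sch}. So the recollement given by its rational objects does not come from Hovey triples in any abelian category.
\end{example}

\section{Recollements from bicomplete abelian model categories}\label{sec-bicomplete}

The obstacle to Theorem~\ref{C} is size. If $\cl D$ is large, the category of all $\cl D$-modules need not have small Hom sets. Call a module \emph{small} if it is induced from a small full subcategory. The small modules form a dg category $\Mod\cl D$ with small Hom complexes, closed under shifts, cones and small colimits. It need not have products. We will obtain products by taking small modules a second time.

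\subsection{Small modules}

We say $\cl D$ has \emph{enough flat subcategories} if each small set of objects lies in a small full subcategory from which induction is exact and preserves acyclic modules. Write $\Loc(\cl U)$ for the smallest strictly full triangulated subcategory that contains $\cl U$ and is closed under small coproducts. Put
\[
D(\cl D)=\Loc(h_X\mid X\in\cl D)\subseteq H^0\Mod\cl D.
\]

\begin{lemma}\label{lem-small}
Suppose $\cl D$ has enough flat subcategories. Then every small module $M$ admits a quasi-isomorphism $pM\to M$ with $pM\in D(\cl D)$. The small modules and chain maps form an abelian category with a projective cotorsion pair whose homotopy category is $D(\cl D)$.
\end{lemma}

\begin{proof}
A chain map between small modules is induced from one of the given subcategories, so its kernel is small. Over such a subcategory, every module admits a surjective quasi-isomorphism from a semifree module \cite{K1,Dri}. Induction turns this into a surjective quasi-isomorphism $pM\to M$. The module $pM$ is semifree, so it is graded projective and lies in $D(\cl D)$.

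The complex $\homc(P,N)$ is acyclic whenever $P\in D(\cl D)$ and $N$ is acyclic. Also $D(\cl D)$ is closed under summands, since it has countable coproducts. So Lemma~\ref{lem-proj} applies to the class of graded projective modules in $D(\cl D)$.
\end{proof}

The next lemma is a dg form of an argument in \cite[Section~4]{DL}.

\begin{lemma}\label{lem-products}
Let $\cl B=\Mod\cl D$. Then $\cl B^\op$ has enough flat subcategories, and small products of small $\cl B^\op$-modules are small.
\end{lemma}

\begin{proof}
Modules over $\cl B^\op$ are covariant dg functors on $\cl B$. Let $\lambda$ be a small infinite regular cardinal. Any small set of objects lies in a small full subcategory $\cl B_0$ closed under shifts, cones and colimits of size less than $\lambda$.

For $B\in\cl B$, the chain maps $B_j\to B$ with $B_j\in\cl B_0$ form a $\lambda$-filtered category. For $X\in\cl B_0$ we have $\cl B(X,B)=\varinjlim\cl B(X,B_j)$. On chain maps this is the Yoneda lemma. It follows for all homogeneous maps, since these are the chain maps out of shifts of $\cone(1_X)$.

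So the module induced from $N$ sends $B$ to $\varinjlim N(B_j)$. Colimits of this kind are exact and commute with products of size less than $\lambda$. Since $\lambda$ was arbitrary, both claims follow.
\end{proof}

\subsection{Localizing to a given triangulated category}

\begin{lemma}\label{lem-adjoint}
Let $\cl K=\Loc(\cl U)$ be a triangulated category with small coproducts, and let $\cl S$ be a strictly full triangulated subcategory.
\begin{enumerate}
\item Suppose $\cl S$ has small coproducts, not necessarily those of $\cl K$, and each object of $\cl U$ has a reflection in $\cl S$. Then $\cl S$ is reflective.
\item Suppose $\cl S=\Loc(\cl U')$ for a class $\cl U'$ of compact objects, and each object of $\cl U$ has a coreflection in $\cl S$. Then $\cl S$ is coreflective.
\end{enumerate}
\end{lemma}

\begin{proof}
An object $K$ has a reflection exactly when it lies in a triangle $X\to K\to S\to\Sigma X$ with $S\in\cl S$ and $\Hom(X,\cl S)=0$. By the $3\times3$ lemma, such objects form a triangulated subcategory. In (1) this subcategory is closed under coproducts, since the coproduct in $\cl S$ of the reflections is a reflection of the coproduct. So it is all of $\cl K$.

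In (2), the objects with a coreflection likewise form a triangulated subcategory. It is closed under coproducts because both $\cl S$ and its right orthogonal are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The homotopy category of a bicomplete model category has products and coproducts \cite[Example~1.3.11]{H1}. Together with Proposition~\ref{prop-alg}, this proves necessity.

Conversely, let $\cl T$ be algebraic with products and coproducts. Choose $\cl D$ as in Theorem~\ref{thm-tidy}, so that $\cl D$ has enough flat subcategories. Identify $\cl T$ with its essential image in $D(\cl D)$. As $\cl T$ has coproducts, Lemma~\ref{lem-adjoint}(1) gives each $P\in D(\cl D)$ a reflection $P\to\ell P$ in $\cl T$.

Put $\cl B=\Mod\cl D$, and let $\cl A$ be the category of small $\cl B^\op$-modules and chain maps. By Lemmas~\ref{lem-small} and~\ref{lem-products}, $\cl A$ is a bicomplete abelian category. It has a projective cotorsion pair with homotopy category $\cl S_0=D(\cl B^\op)$.

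Write $h^B=\cl B(B,-)$. Then $\Hom_{\cl S_0}(h^B,N)=H^0N(B)$, so $h^B$ is compact. Consider the chain $\cl S_0\supseteq\cl S_1\supseteq\cl S_2\supseteq\cl S_3$, where
\[
\cl S_1=\Loc(h^P\mid P\in D(\cl D)),\qquad\cl S_2=\Loc(h^X\mid X\in\cl T),
\]
and $\cl S_3\simeq\cl T^\op$ consists of the objects isomorphic to some $h^X$ with $X\in\cl T$. We apply Lemma~\ref{lem-adjoint} to each inclusion.

First, every $N\in\cl S_1$ sends acyclic $\cl D$-modules to acyclic complexes, and so preserves quasi-isomorphisms. Therefore $h^B\to h^{pB}$ is a reflection in $\cl S_1$. So $\cl S_1$ is reflective in $\cl S_0$.

Second, for $P\in D(\cl D)$, the map $h^{\ell P}\to h^P$ is a quasi-isomorphism at each $X\in\cl T$. It is therefore a coreflection in $\cl S_2$. So $\cl S_2$ is coreflective in $\cl S_1$.

Third, $\cl S_3$ has coproducts because $\cl T$ has products, and it contains the generators of $\cl S_2$. So $\cl S_3$ is reflective in $\cl S_2$.

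Three applications of Proposition~\ref{prop-lift} now give a hereditary Hovey triple in $\cl A$ with homotopy category $\cl T^\op$, whose core is the class of projectives. In $\cl A^\op$ this becomes a hereditary weak injective Hovey triple $\cl M_1$ with homotopy category $\cl T$. Theorem~\ref{A}(3) supplies $\cl M_2$ and $\cl M_3$. They are hereditary and weak injective by Proposition~\ref{prop-lift}(1).
\end{proof}

\section{Recollements involving Gorenstein injective modules}\label{sec-rings}

Let $\Lambda$ be a ring with enough idempotents $e_x$, and let $\Mod\Lambda$ be its category of unitary right modules. We use the theorem of Eklof and Trlifaj \cite{ET,SaS}: for a small set $\cl U$ of modules, $({}^\perp(\cl U^\perp),\cl U^\perp)$ is a complete cotorsion pair. Its left class consists of the summands of transfinite extensions of projectives and members of $\cl U$. We say this pair is \emph{cogenerated} by $\cl U$.

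\begin{proposition}\label{prop-ring}
Let $(\cl W_0,\cl F_0)$ be an injective cotorsion pair in $\Mod\Lambda$ that is cogenerated by a small set. Then there is a ring $R$ with $1$ whose Gorenstein injective modules form an injective cotorsion pair with homotopy category $\cl F_0/{\sim}$.
\end{proposition}

\begin{proof}
Taking a direct sum, we may assume $\cl F_0=S^\perp$ for a single module $S$. Put
\[
R=\Z\oplus\Lambda\oplus S.
\]
Here $\Z\oplus\Lambda$ is $\Lambda$ with a unit adjoined, $\Lambda$ acts on the right of $S$ as given, and $\Lambda S=S^2=0$.

For a right $R$-module $M$, put $M_0=M\Lambda=\bigoplus_xMe_x$. This is a submodule, and it contains $MS$ because $S=S\Lambda$. So $M/M_0$ is just an abelian group, on which $R$ acts through $R\to\Z$.

The modules with $M=M_0$ form a copy of $\Mod\Lambda$. Its inclusion is exact and is left adjoint to the exact functor $M\mapsto M_0$. Hence the latter functor preserves injectives. The functor $M\mapsto M/M_0$ is exact too, so divisible abelian groups are injective $R$-modules. Thus every abelian group has injective dimension at most $1$ over $R$.

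Let $\cl W=\{\,M\mid M_0\in\cl W_0\,\}$. This class is thick and closed under transfinite extensions. It contains the injectives, and it contains $R$ because $R_0=\Lambda\oplus S$. Let $\cl U\subseteq\cl W$ consist of $\Lambda$, $S$ and the cyclic groups. Then ${}^\perp(\cl U^\perp)\subseteq\cl W$. Conversely, if $M\in\cl W$, then both $M_0$ and $M/M_0$ lie in ${}^\perp(\cl U^\perp)$, and hence so does $M$. Therefore $(\cl W,\cl U^\perp)$ is a complete cotorsion pair. It is injective by (H3).

By (H4), the modules in $\cl U^\perp$ are Gorenstein injective. Conversely, let $G$ be Gorenstein injective. Then $\Ext^{i}_R(N,G)=0$ for all $i\ge1$ and all $N$ of finite injective dimension. This applies to every abelian group $N$. The sequence $0\to\Lambda\oplus S\to R\to\Z\to0$ gives
\[
\Ext^1_R(\Lambda\oplus S,G)\cong\Ext^2_R(\Z,G)=0.
\]
So $G\in\cl U^\perp$.

Finally, the inclusion of $\Mod\Lambda$ and the functor $M\mapsto M_0$ are exact and preserve trivial objects. The map $M_0\to M$ is a monomorphism with trivial cokernel. So these functors induce inverse triangle equivalences of the homotopy categories.
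\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Assume (2). The Gorenstein injective cotorsion pair of any ring is cogenerated by a set \cite[Theorem~5.6]{SS}. So its model structure is combinatorial \cite[Section~6]{H2}, and its homotopy category is well generated \cite{Ros}. It is algebraic by Theorem~\ref{B}.

Assume (1). By Porta's theorem \cite{Por}, there are a small dg category $\cl C$ and a small set $\cl U$ of dg modules, closed under shifts, such that
\[
\cl T\simeq D(\cl C)/\Loc(\cl U).
\]
By Brown representability, $\Loc(\cl U)$ is the left half of a torsion pair $(\Loc(\cl U),\cl Y)$, and $\cl Y\simeq\cl T$.

The disks are a set of finitely generated projective generators for the dg $\cl C$-modules, so these form a category $\Mod\Lambda$. It carries the usual injective cotorsion pair $(\cl W,\cl F)$ for $D(\cl C)$, where $\cl W$ is the class of acyclic modules \cite{K2}. This pair is cogenerated by a small set $\cl U'$, since each acyclic module is a transfinite extension of acyclic modules of bounded cardinality.

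Proposition~\ref{prop-lift} gives an injective cotorsion pair with right class $\cl F\cap\cl Y$ and homotopy category $\cl T$. For $F\in\cl F$ we have $\Ext^1(X,F)\cong\Hom_{D(\cl C)}(X,\Sigma F)$. So this pair is cogenerated by $\cl U\cup\cl U'$. Proposition~\ref{prop-ring} now gives the ring $R$ and the pair $\cl M_1$, and Theorem~\ref{A}(3) gives $\cl M_2$ and $\cl M_3$.
\end{proof}

\begin{example}
The derived category of abelian sheaves on the real line is algebraic and well generated, but has no nonzero compact object \cite{Nee}. So there is a ring whose stable category of Gorenstein injective modules is nonzero and has no nonzero compact object.
\end{example}

\end{document}
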